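\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The sharp Bohr--Favard inequality in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the inequality $\|f\|_q\le C\|f^{(r)}\|_p$ for real
periodic functions orthogonal to the trigonometric polynomials of degree less than
$n$, for all $r,n\ge1$ and all $1<q\le p<\infty$. This solves Favard's problem on
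the best trigonometric approximation of Sobolev classes in the same range. To do
so we compare $f$ with a two-parameter family of periodic solutions of a nonlinear
differential equation, bound the number of crossings from below by means of
Laguerre--P\'olya functions, and integrate the parameters against a positive
measure. Applications include the odd Kolmogorov widths of the periodic Sobolev
classes and the sharp constant for approximation by entire functions of
exponential type in $L^p(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CL}, Carneiro and Littmann found optimal one-sided approximations of
exponential type for a large class of radial functions. Two devices, which they
develop from earlier work of Graham and Vaaler \cite{GV}, drive their construction.
First, the sign of an error term is matched by a Laguerre--P\'olya function that
vanishes at the interpolation nodes. Second, power functions are reached by
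integrating a family of elementary cases against a positive measure. Nothing is
lost in this integration, since one configuration is optimal for the entire family.
A similar pattern appears below in a different problem, in which the powers to be produced are
those in the definition of the $L^p$-norms. The family of exponentials
$e^{-\lambda|x|}$ corresponds here to a family of periodic solutions of a nonlinear
differential equation.

\subsection{An extremal problem for functions with a spectral gap}

\subsubsection{Preliminaries}
Periodic functions are real valued throughout, and their norms $\|\cdot\|_p$ are
taken with respect to normalized Lebesgue measure on a period. We write $p'$ for the
exponent conjugate to $p$, and $\T_{n-1}$ for the trigonometric polynomials of
degree at most $n-1$. Let $W^r_p$ be the space of $2\pi$-periodic functions $f$ with
$f^{(r-1)}$ absolutely continuous and $f^{(r)}\in L^p$. The problem is to find the
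least constant $C$ such that
\begin{equation}\label{problem}
\|f\|_q\le C\,\|f^{(r)}\|_p\qquad\text{for all } f\in W^r_p
\text{ orthogonal to }\T_{n-1}.
\end{equation}
Its dual form, known as Favard's problem, asks how well the class
$\{\|f^{(r)}\|_p\le1\}$ can be approximated from $\T_{n-1}$ in the norm of $L^q$.

\smallskip

For $p=q=\infty$ the answer was given by Bohr \cite{Bo} when $r=1$, and by Favard
\cite{F} and Akhiezer and Krein \cite{AK} for all $r$. Krein \cite{Kr} and Sz.-Nagy
\cite{Na} treated the real line. Nikolskii \cite{Ni} solved the case $p=q=1$, and the
cases $p=\infty$ and $q=1$ go back to Taikov \cite{T}. The case $p=q=2$ follows from
Parseval's identity. The book \cite{Ko} gives a full account of these results. When
$r=n=1$, \eqref{problem} is a form of Wirtinger's inequality, treated in
\cite{Sc,DGS}. Recent work on problems of this type, such as \cite{GRR,So},
concerns the norms of $L^1$ and $L^\infty$ in several variables. As far as we know,
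for general $n$ the constant was not known for any pair $1<q\le p<\infty$ other than
$p=q=2$, even when $r=1$.

\subsubsection{The main result}
For functions on $[0,\pi/2]$ put
\[
(\V h)(t)=\int_0^{\pi/2-t}h(x)\dd x,\qquad
\Lambda_r(p,q)=\sup_{h\ne0}\frac{\|\V^rh\|_q}{\|h\|_p},
\]
where the norms refer to the measure $\frac2\pi\dd x$. Since $\V$ has a symmetric
kernel,
\begin{equation}\label{sym}
\Lambda_r(p,q)=\Lambda_r(q',p').
\end{equation}
The number $\Lambda_r(\infty,\infty)$ is Favard's constant, and $\Lambda_r(2,2)=1$.

\begin{theorem}\label{T1}
Let $r,n\in\N$ and $1<q\le p<\infty$. The following statements hold.
\begin{enumerate}
\item[(i)] If $f\in W^r_p$ is orthogonal to $\T_{n-1}$, then
\begin{equation}\label{main}
\|f\|_q\le \Lambda_r(p,q)\,n^{-r}\,\|f^{(r)}\|_p .
\end{equation}
\item[(ii)] There is a function $\varphi\in C^r(\R)$, independent of $n$, with
$\varphi(x+\pi)=-\varphi(x)$ and $\|\varphi^{(r)}\|_p=1$, such that
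$f(x)=\varphi(nx)$ gives equality in \eqref{main}.
\item[(iii)] For $r=1$ the constant is
\begin{equation}\label{r1}
\Lambda_1(p,q)=\frac\pi2\,
\frac{q^{1/p'}\,(p')^{1/q}\,(p'+q)^{1/p-1/q}}{B(1/q,\,1/p')},
\end{equation}
where $B$ is Euler's beta function. In particular
$\Lambda_1(p,p)=\frac p2\,(p-1)^{-1/p}\sin\frac\pi p$.
\end{enumerate}
\end{theorem}

For instance, $\Lambda_1(4,4)=1.0745\ldots$, while Bohr's constant is $\pi/2$.
Formula \eqref{r1} is Schmidt's value \cite{Sc} for the norm of the Volterra
operator; the new assertion is (i). Together with the classical cases, Theorem
\ref{T1} covers the whole range $1\le q\le p\le\infty$. For $q>p$ the constant in
\eqref{problem} has the larger order $n^{-r+1/p-1/q}$, so \eqref{main} cannot hold
for large $n$. We do not treat that range.

\smallskip

The proof occupies Sections \ref{S2} to \ref{S4}. It draws on three older ideas. The function $\varphi$ is a spectral function in the
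sense of Buslaev and Tikhomirov \cite{BT} and Pinkus \cite{P}. Comparing $f$ with
translates of the extremal function and counting sign changes is the classical
method for the uniform norm \cite{H,Ko}. Recovering an action integral from the
number of crossings with all extremals is the idea of Crofton's formula on Finsler
surfaces \cite{AB,I}. For $r\ge2$ such a formula is not available, and we replace it
by a chain of weighted versions of Rolle's theorem.

\subsection{Some applications}

\subsubsection{Approximation by trigonometric polynomials}
Let $E_n(f)_q=\min\{\|f-P\|_q;\ P\in\T_{n-1}\}$, and let
$\mathcal W^r_p=\{f\in W^r_p;\ \|f^{(r)}\|_p\le1\}$. The next result is the solution
of Favard's problem.

\begin{theorem}\label{T2}
Let $r,n\in\N$ and $1<q\le p<\infty$. Every $f\in W^r_p$ satisfies
\begin{equation}\label{jackson}
E_n(f)_q\le\Lambda_r(p,q)\,n^{-r}\,E_n(f^{(r)})_p ,
\end{equation}
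and
\[
\sup\big\{E_n(f)_q;\ f\in\mathcal W^r_p\big\}=\Lambda_r(p,q)\,n^{-r}.
\]
\end{theorem}

\subsubsection{Kolmogorov widths}
The width $d_m(\mathcal W^r_p;L^q)$ is the least error with which $\mathcal W^r_p$
can be approximated from a subspace of $L^q$ of dimension $m$. The even widths were
computed in \cite{BT}. Combining that result with Theorem \ref{T2} gives the odd ones.

\begin{corollary}\label{C3}
For $r,n\in\N$ and $1<q\le p<\infty$ we have
$d_{2n-1}(\mathcal W^r_p;L^q)=\Lambda_r(p,q)\,n^{-r}$, and $\T_{n-1}$ is an optimal
subspace.
\end{corollary}

\subsubsection{Approximation by entire functions}
On the real line we allow complex values, and we write
$\widehat f(\xi)=\int_\R f(x)e^{-i\xi x}\dd x$, understood in the sense of
distributions.

\begin{theorem}\label{T4}
Let $r\in\N$, $1<p<\infty$ and $\delta>0$. Let $f$ belong to the Sobolev space
$W^{r,p}(\R)$.
\begin{enumerate}
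\item[(i)] If $\widehat f$ vanishes on $(-\delta,\delta)$, then
$\|f\|_{L^p(\R)}\le\Lambda_r(p,p)\,\delta^{-r}\,\|f^{(r)}\|_{L^p(\R)}$.
\item[(ii)] There is an entire function $F$ of exponential type at most $\delta$
such that
\[
\|f-F\|_{L^p(\R)}\le\Lambda_r(p,p)\,\delta^{-r}\,\|f^{(r)}\|_{L^p(\R)}.
\]
\end{enumerate}
In both statements the constant is best possible.
\end{theorem}

\section{A family of extremal functions}\label{S2}

In Sections \ref{S2} to \ref{S4} we fix $r\in\N$ and $1<q\le p<\infty$, and we write
\[
\Lambda=\Lambda_r(p,q),\qquad \kappa=\Lambda^{-q},\qquad
\gamma=\frac1r\Big(\frac1q-\frac1p\Big),\qquad \alpha_j=\frac1q-j\gamma .
\]
Thus $\gamma\ge0$ and $1>\frac1q=\alpha_0\ge\dots\ge\alpha_r=\frac1p>0$. We also put
$\psi_p(z)=|z|^{p-1}\sgn z$, whose inverse is $\psi_{p'}$.

\subsection{Preliminaries}
We say that a continuous function $g:\R\to\R$ is \emph{of cosine type} if it is
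even, satisfies $g(t+\pi)=-g(t)$, and is strictly decreasing on $[0,\pi]$.

\begin{lemma}\label{L5}
There are continuous $2\pi$-periodic functions $u_0,\dots,u_r$ and $y_0,\dots,y_r$
with the following properties.
\begin{enumerate}
\item[(i)] We have $u_{j-1}'=u_j$ and $y_j'=-y_{j-1}$ for $1\le j\le r$. Moreover
$y_0=\kappa\psi_q(u_0)$ and $y_r=\psi_p(u_r)$.
\item[(ii)] For $0\le j\le r$, the functions $t\mapsto u_j(t-\frac{j\pi}2)$ and
$t\mapsto y_j(t-\frac{j\pi}2)$ are of cosine type.
\item[(iii)] We have $\|u_r\|_p=1$ and $\|u_0\|_q=\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\V^r:L^p\to L^q$ is compact and has a nonnegative kernel. Hence its
norm is attained at some $h\ge0$ with $\|h\|_p=1$. The first variation gives
$\kappa\,\V^r\psi_q(\V^rh)=\psi_p(h)$. On $[0,\pi/2]$ define
\[
g_j=\V^{r-j}h,\qquad h_j=\kappa\,\V^j\psi_q(g_0)\qquad(0\le j\le r),
\]
so that $h_r=\psi_p(g_r)$. All these functions are continuous and nonnegative, and
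they vanish at $\pi/2$. Since $h\ne0$, none of them is identically zero, and
$g_0(0)>0$. Thus $h_0$ is positive near $0$, and $h_1,\dots,h_r$ are positive on
$[0,\pi/2)$. So is $g_r$. Now $\V$ takes a function that is positive on $[0,\pi/2)$
to a strictly decreasing one. It follows that $g_{r-1},\dots,g_0$, then
$h_0,\dots,h_r$, and finally $g_r$ are strictly decreasing. Each therefore extends
uniquely to a function of cosine type.

If $g$ is of cosine type, then $t\mapsto\int_0^{\pi/2-t}g$ is even and changes sign
under translation by $\pi$. Its derivative is $g(t+\frac\pi2)$. Consequently
$g_{j-1}'(t)=g_j(t+\frac\pi2)$ and $h_j'(t)=h_{j-1}(t+\frac\pi2)$ on $\R$. The
functions $u_j(t)=g_j(t+\frac{j\pi}2)$ and $y_j(t)=h_j(t+\frac{j\pi}2)$ have the
stated properties.
\end{proof}

By (ii), the products $e_j=u_jy_j$ are nonnegative. For $1\le j\le r$ we define the
nonnegative weights
\[
m_j=\alpha_{j-1}e_{j-1}+(1-\alpha_j)e_j,\qquad w_j=m_j+m_{j+1}+\dots+m_r ,
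\]
and for $0\le j\le r-1$ we put
\[
c_j=y_j\,u_{j+1},\qquad J_j=\int_0^{\pi/2}|c_j(t)|\dd t .
\]

\begin{lemma}\label{L6}
The weights $w_j$ are of class $C^1$, and the following hold.
\begin{enumerate}
\item[(i)] The function $w_1$ is equal to the constant $H:=r(1+\gamma)$.
\item[(ii)] For $1\le j\le r-1$ we have
$w_{j+1}'=-\alpha_jc_{j-1}-(1-\alpha_j)c_j$.
\item[(iii)] We have $J_0+\dots+J_{r-1}=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le j\le r-1$ we have
\begin{equation}\label{wsum}
w_{j+1}=\alpha_je_j+\sum_{i=j+1}^{r-1}e_i+(1-\alpha_r)e_r .
\end{equation}
Here $\alpha_0e_0=\frac\kappa q|u_0|^q$ and $(1-\alpha_r)e_r=\frac1{p'}|y_r|^{p'}$.
Hence Lemma \ref{L5} (i) gives
\begin{equation}\label{ederiv}
(\alpha_0e_0)'=c_0,\qquad e_i'=c_i-c_{i-1}\quad(1\le i\le r-1),\qquad
\big((1-\alpha_r)e_r\big)'=-c_{r-1}.
\end{equation}
Summing these we obtain (ii), and also $w_1'=0$. An integration by parts shows that
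$e_j$ and $e_{j-1}$ have the same mean value, which is $\|u_r\|_p^p=1$. Therefore
$w_1=\alpha_0+r-\alpha_r=H$.

On $(0,\pi/2)$ the function $c_j$ has the sign $(-1)^{j+1}$. By \eqref{ederiv}, the
$r+1$ summands of $w_1$ in \eqref{wsum} are monotone on $[0,\pi/2]$, with total
variations
\[
J_0,\quad J_0+J_1,\quad\dots,\quad J_{r-2}+J_{r-1},\quad J_{r-1}.
\]
Each summand is nonnegative and vanishes at one endpoint, so its variation is the
sum of its two endpoint values. Thus $2\sum_jJ_j=w_1(0)+w_1(\frac\pi2)=2H$.
\end{proof}

\subsection{The two-parameter family}
For $s>0$ and $t\in\R/2\pi\Z$ put
\[
U_j(s,t)=s^{\alpha_j}u_j(t),\qquad Y_j(s,t)=s^{1-\alpha_j}y_j(t).
\]
Note that $Y_0=\kappa\psi_q(U_0)$ and $Y_r=\psi_p(U_r)$. The functions with which we
shall compare $f$ are
\begin{equation}\label{family}
g_{s,\tau}(x)=U_0(s,\,s^{-\gamma}x+\tau).
\end{equation}
They have frequency $s^{-\gamma}$, and $g_{s,\tau}^{(j)}(x)=U_j(s,s^{-\gamma}x+\tau)$.

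Write $\{F,G\}=\partial_sF\,\partial_tG-\partial_tF\,\partial_sG$. A direct
computation, together with Lemma \ref{L6} (ii), gives
\begin{equation}\label{brackets}
\{Y_j,U_{j-1}\}=s^\gamma m_j\quad(1\le j\le r),\qquad
\{Y_j,U_j\}=-w_{j+1}'\quad(1\le j\le r-1).
\end{equation}
We shall use Green's formula in the form
\begin{equation}\label{green}
\int_{s_0}^R\int_0^{2\pi}\{F,G\}\dd t\dd s
=\bigg[\int_0^{2\pi}F\,\partial_tG\dd t\bigg]_{s=s_0}^{s=R}.
\end{equation}
It holds for all $C^1$ functions that are $2\pi$-periodic in $t$, as one sees by
smoothing $G$.

The next lemma evaluates the boundary terms that will arise. Fix $R>0$ and let
$M_j=\max_tU_j(R,t)$. By Lemma \ref{L5} (ii) there is an odd, strictly increasing,
continuous function $\Theta_j$ on $[-M_j,M_j]$ such that
$Y_j(R,t)=\Theta_j(U_j(R,t))$. Put $\Phi_j(a)=\int_0^a\Theta_j$. Then
\begin{equation}\label{Phi}
\Phi_0(a)=\frac\kappa q|a|^q,\qquad \Phi_r(a)=\frac1p|a|^p,\qquad
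\Phi_j(M_j)=RJ_j\quad(0\le j\le r-1).
\end{equation}

\begin{lemma}\label{L7}
Let $1\le j\le r$, and suppose that $|a|\le|U_{j-1}(R,\frac\pi4)|$ and
$|b|\le|U_j(R,\frac\pi4)|$. Then the integral
\[
\beta_j(a,b)=\int_0^{2\pi}\sgn(a-U_{j-1})\,|b-U_j|\,\partial_tY_j\dd t,
\]
taken along $s=R$, is equal to $4\big\{RJ_{j-1}-\Phi_{j-1}(a)+\Phi_j(b)\big\}$.
\end{lemma}

\begin{proof}
We omit the argument $R$ and translate $t$ by a multiple of $\pi/2$ so that $U_{j-1}$
is of cosine type. This does not affect $|U_{j-1}(\frac\pi4)|$ or $|U_j(\frac\pi4)|$.
Now $U_j$ and $Y_j$ are odd, and negative on $(0,\pi)$. Let
$t_a\in[\frac\pi4,\frac{3\pi}4]$ be the point where $U_{j-1}(t_a)=a$, and put
$\zeta=-Y_j(t_a)$. Then $\Theta_j^{-1}(\zeta)=|U_j(t_a)|\ge|b|$.

The function $|b-U_j|\,\partial_tY_j=|b-\Theta_j^{-1}(Y_j)|\,\partial_tY_j$ has
integral zero over a period. Also, $U_{j-1}<a$ precisely on $(t_a,2\pi-t_a)$. Hence
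\[
\beta_j(a,b)=2\int_{-\zeta}^{\zeta}\big|b-\Theta_j^{-1}(z)\big|\dd z .
\]
The derivative of this expression in $b$ is $4\Theta_j(b)$, so
$\beta_j(a,b)=\beta_j(a,0)+4\Phi_j(b)$. Finally,
$U_j\,\partial_tY_j=-Y_{j-1}\,\partial_tU_{j-1}$, and therefore
\[
\tfrac14\beta_j(a,0)=\int_0^{t_a}U_j\,\partial_tY_j\dd t
=-\int_0^{t_a}Y_{j-1}\,\partial_tU_{j-1}\dd t=\Phi_{j-1}(M_{j-1})-\Phi_{j-1}(a).
\]
We conclude by \eqref{Phi}.
\end{proof}

\section{Counting nodes with Laguerre--P\'olya functions}\label{S3}

The elementary cases of our problem are lower bounds for the number of points at
which the graph of $f$ crosses a member of the family \eqref{family}. We start with
the Sturm--Hurwitz theorem \cite{Hu} and recall its proof.

\begin{lemma}\label{L8}
Let $v\not\equiv0$ be continuous and $T$-periodic, and let $M\in\N$. Suppose that
$v$ is orthogonal to $e^{2\pi ikx/T}$ for $|k|<M$. Then there are points
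$x_1<\dots<x_{2M}<x_1+T$ at which $v$ takes nonzero values of alternating sign.
\end{lemma}

\begin{proof}
Otherwise there are nodes $\xi_1<\dots<\xi_{2k}$ in a period, with $0\le k<M$, that
cut it into arcs on which $v$ is alternately nonnegative and nonpositive. The
Laguerre--P\'olya function
\[
L(z)=\prod_{i=1}^{2k}\sin\frac{\pi(z-\xi_i)}T
\]
is a $T$-periodic trigonometric polynomial of degree $k$. The product $Lv$ does not
change sign and is not identically zero. This contradicts $\int_0^TLv=0$.
\end{proof}

When $q<p$, the period of $g_{s,\tau}$ need not be commensurable with that of $f$.
The following averaged form of Lemma \ref{L8} deals with this; see \cite{EN} for much
more general results on the real line. From now on, for $\eps>0$, we write
\[
\rho(v)=\sqrt{v^2+\eps^2},\qquad \eta=\rho',
\]
so that $|\eta|\le1$, $\eta'>0$, and $\eta(v)\to\sgn v$ as $\eps\to0$.

\begin{lemma}\label{L9}
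Let $\ell=2\pi n$. Let $f\in C^1(\R)$ be $\ell$-periodic and orthogonal to
$e^{ikx/n}$ for $|k|<n$. Let $g\in C^1(\R)$ be of cosine type. For every $\omega>0$,
\[
\liminf_{\eps\to0}\int_0^\ell\int_0^{2\pi}
\big|(\partial_x+\omega\partial_t)\,\eta\big(f(x)-g(t)\big)\big|\dd t\dd x
\ \ge\ 4\ell\min\{1,\omega\}.
\]
\end{lemma}

\begin{proof}
Put $\sigma(x,t)=\sgn(f(x)-g(t))$ and
\[
N(\omega)=\sup_{h>0}\frac1h\int_0^\ell\int_0^{2\pi}
\big|\sigma(x+h,t+\omega h)-\sigma(x,t)\big|\dd t\dd x .
\]
The $L^1$-norm of a difference quotient of $\eta(f-g)$ is at most that of the
corresponding derivative. By dominated convergence, the limit inferior in the
statement is thus at least $N(\omega)$. For fixed $x$, the function
$\sigma(x,\cdot)$ is a step function with at most two jumps in a period. Hence
\[
N(\omega')\le N(\omega)+4\ell\,|\omega-\omega'| ,
\]
and it is enough to prove $N(\omega)\ge4\ell\min\{1,\omega\}$ for rational $\omega$.

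Choose $k\in\N$ such that $T=k\ell$ satisfies $\omega T\in2\pi\Z$. Then
$M=\min\{1,\omega\}\,T/2\pi$ is an integer. The function
$v_\tau(x)=f(x)-g(\omega x+\tau)$ is $T$-periodic, and all its frequencies have
modulus at least $\min\{1,\omega\}$. It vanishes identically for at most one
$\tau\in[0,2\pi)$. For any other $\tau$, take the points $x_i$ of Lemma \ref{L8} and
put $x_{2M+1}=x_1+T$. The function $\sigma_\tau=\sgn v_\tau$ is constant near each
$x_i$. So for small $h$ the integral of $\sigma_\tau(x+h)-\sigma_\tau(x)$ over
$[x_i,x_{i+1}]$ equals $\pm2h$. By Fatou's lemma,
\[
N(\omega)\ge\liminf_{h\to0^+}\frac1{kh}\int_0^{2\pi}\int_0^T
\big|\sigma_\tau(x+h)-\sigma_\tau(x)\big|\dd x\dd\tau
\ge\frac{2\pi}k\cdot4M=4\ell\min\{1,\omega\}. \qedhere
\]
\end{proof}

\section{Integrating the parameters}\label{S4}

\subsection{The main inequality}
We now integrate the bound of Lemma \ref{L9} over the family \eqref{family}, against
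the measure $s^\gamma\dd s\dd\tau$.

\begin{proposition}\label{P10}
Let $\ell=2\pi n$. Let $f\in C^\infty(\R)$ be $\ell$-periodic and orthogonal to
$e^{ikx/n}$ for $|k|<n$. Then
\begin{equation}\label{action}
\frac1\ell\int_0^\ell\Big\{\frac1p|f^{(r)}(x)|^p-\frac\kappa q|f(x)|^q\Big\}\dd x
\ \ge\ \frac1p-\frac1q .
\end{equation}
\end{proposition}

\begin{proof}
Choose $R\ge1$ so large that $\|f^{(j)}\|_\infty\le R^{\alpha_j}|u_j(\frac\pi4)|$ for
$0\le j\le r$. We work on the set
\[
\Omega=(\R/\ell\Z)\times(0,R]\times(\R/2\pi\Z),
\]
with coordinates $(x,s,t)$ and Lebesgue measure. Put
\[
v_j=f^{(j)}(x)-U_j(s,t),\qquad \D=\partial_x+s^{-\gamma}\partial_t ,
\]
so that $\D v_{j-1}=v_j$. For $1\le j\le r$ define
\[
A_j=\int_\Omega w_j(t)\,\eta'(v_{j-1})\,|v_j|\,s^\gamma,\qquad
B_j=\int_0^\ell\beta_j\big(f^{(j-1)}(x),f^{(j)}(x)\big)\dd x .
\]
The quantity $A_j$ depends on $\eps$. It is a smoothed count of the zeros of
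$(f-g_{s,\tau})^{(j-1)}$, weighted by $w_j$ and integrated over the family. The
quantity $B_j$ does not depend on $\eps$. By Lemma \ref{L7} the sum of the $B_j$
telescopes, and \eqref{Phi} and Lemma \ref{L6} (iii) give
\begin{equation}\label{Bsum}
\sum_{j=1}^rB_j
=4\int_0^\ell\Big\{RH+\frac1p|f^{(r)}|^p-\frac\kappa q|f|^q\Big\}\dd x .
\end{equation}
Below, $o(1)$ refers to the limit $\eps\to0$. Each time we apply \eqref{green}, the
term at $s=s_0$ tends to zero as $s_0\to0$, because
$\partial_tY_j=O(s^{1-\alpha_j})$.

\smallskip

\noindent\emph{Step 1. We have $A_r=B_r+o(1)$.}

Fix $x$ and put $\Psi(y)=\int_0^y|f^{(r)}(x)-\psi_{p'}(z)|\dd z$. This is a $C^1$
function, and $\Psi'(Y_r)=|v_r|$. Since $w_r=m_r$, \eqref{brackets} gives
\[
\big\{\eta(v_{r-1}),\Psi(Y_r)\big\}=w_r\,\eta'(v_{r-1})\,|v_r|\,s^\gamma .
\]
Apply \eqref{green} and integrate in $x$. We find that $A_r$ is the integral of
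$\eta(v_{r-1})\,|v_r|\,\partial_tY_r$ over the torus $s=R$. By dominated convergence
this tends to $B_r$.

\smallskip

\noindent\emph{Step 2. For $1\le j\le r-1$ we have $A_j\le A_{j+1}+B_j+o(1)$.}

For each $s$, the function $\D\big[w_{j+1}\,\eta(v_{j-1})\,\eta(v_j)\big]$ has
integral zero in $(x,t)$. Multiply it by $s^\gamma$, integrate in $s$, and expand the
derivative. Since $w_{j+1}\ge0$ and $|\eta|\le1$, we obtain
\begin{equation}\label{rolle}
\begin{split}
\int_\Omega w_{j+1}\,\eta'(v_{j-1})\,v_j\,\eta(v_j)\,s^\gamma
&+\int_\Omega w_{j+1}'\,\eta(v_{j-1})\,\eta(v_j)\\
&=-\int_\Omega w_{j+1}\,\eta(v_{j-1})\,\eta'(v_j)\,v_{j+1}\,s^\gamma\ \le\ A_{j+1}.
\end{split}
\end{equation}
This is the weighted form of Rolle's theorem. On the other hand, for fixed $x$ the
identities \eqref{brackets} give
\[
\big\{\eta(v_{j-1})\,\rho(v_j),\,Y_j\big\}
=m_j\,\eta'(v_{j-1})\,\rho(v_j)\,s^\gamma-w_{j+1}'\,\eta(v_{j-1})\,\eta(v_j).
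\]
Hence \eqref{green} and dominated convergence on the torus $s=R$ yield
\begin{equation}\label{stokes}
\int_\Omega m_j\,\eta'(v_{j-1})\,\rho(v_j)\,s^\gamma
-\int_\Omega w_{j+1}'\,\eta(v_{j-1})\,\eta(v_j)=B_j+o(1).
\end{equation}
When we add \eqref{rolle} and \eqref{stokes}, the terms with $w_{j+1}'$ cancel. We
have $\rho(v)\ge|v|$, $v\,\eta(v)\ge|v|-\eps$, and $w_j=m_j+w_{j+1}$, with both
summands nonnegative. Therefore
\[
A_j-\int_\Omega w_{j+1}\,\eps\,\eta'(v_{j-1})\,s^\gamma\le A_{j+1}+B_j+o(1).
\]
The function $\eps\,\eta'(v)=\eps^3(v^2+\eps^2)^{-3/2}$ is at most $1$, and it tends
to zero for $v\ne0$. For each $(x,s)$ there are at most two values of $t$ with
$v_{j-1}=0$. So the integral on the left is $o(1)$, as required.

\smallskip

\noindent\emph{Step 3. Conclusion.}

Since $w_1=H$, we have $A_1=H\int_\Omega|\D\eta(v_0)|\,s^\gamma$. For each $s$ apply
Lemma \ref{L9} with $g=s^{1/q}u_0$ and $\omega=s^{-\gamma}$. Fatou's lemma then gives
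\[
\liminf_{\eps\to0}A_1\ge4\ell H\int_0^R\min\{s^\gamma,1\}\dd s
=4\ell H\Big(R-\frac\gamma{1+\gamma}\Big)=4\ell\,(RH-r\gamma).
\]
By Steps 1 and 2, $A_1\le B_1+\dots+B_r+o(1)$. Comparing with \eqref{Bsum}, the terms
$4\ell RH$ cancel. What remains is \eqref{action}, because
$-r\gamma=\frac1p-\frac1q$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\subsubsection{Proof of part {\rm(i)}}
The Fej\'er means of $f$ are again orthogonal to $\T_{n-1}$, and they converge to $f$
in $W^r_p$. So we may assume that $f$ is smooth and not identically zero. Apply
Proposition \ref{P10} to
\[
f_1(x)=\frac{n^r}{\|f^{(r)}\|_p}\,f\Big(\frac xn\Big).
\]
Since $\|f_1^{(r)}\|_p=1$, inequality \eqref{action} says that
$\kappa\|f_1\|_q^q\le1$. That is, $\|f_1\|_q\le\Lambda$, which is \eqref{main}.

\subsubsection{Proof of part {\rm(ii)}}
Take $\varphi=u_0$. The frequencies of $\varphi(nx)$ are odd multiples of $n$, so
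this function is orthogonal to $\T_{n-1}$. Equality follows from Lemma \ref{L5} (iii).

\subsubsection{Proof of part {\rm(iii)}}
For $r=1$, Lemma \ref{L6} (i) reads
\[
\frac\kappa q|u_0|^q+\frac1{p'}|u_0'|^p=H=\frac{p'+q}{p'q}.
\]
Thus $\mu=u_0(0)$ equals $\Lambda(qH)^{1/q}$. As $u_0$ decreases from $\mu$ to $0$ on
$[0,\pi/2]$, separation of variables gives
\[
\frac\pi2=(p'H)^{-1/p}\int_0^\mu\big(1-(u/\mu)^q\big)^{-1/p}\dd u
=\frac{\mu}{q\,(p'H)^{1/p}}\,B\Big(\frac1q,\frac1{p'}\Big).
\]
Solving for $\Lambda$ gives \eqref{r1}. \qed

\section{Best approximation}\label{S5}

\subsection{Proof of Theorem \ref{T2}}
By duality, $E_n(f)_q=\frac1{2\pi}\int_0^{2\pi}fh$ for some $h$ orthogonal to
$\T_{n-1}$ with $\|h\|_{q'}\le1$. Let $G$ be the periodic function of mean zero with
$G^{(r)}=h$. It is also orthogonal to $\T_{n-1}$. Since $p'\le q'$, Theorem \ref{T1}
and \eqref{sym} give $\|G\|_{p'}\le\Lambda_r(p,q)\,n^{-r}$. For each $P\in\T_{n-1}$,
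integration by parts gives
\[
E_n(f)_q=\frac{(-1)^r}{2\pi}\int_0^{2\pi}\big(f^{(r)}-P\big)\,G\dd x
\le\Lambda_r(p,q)\,n^{-r}\,\|f^{(r)}-P\|_p .
\]
This proves \eqref{jackson}, and with it the upper bound for the supremum.

Now let $\varphi_n(x)=n^{-r}\varphi(nx)$, which belongs to $\mathcal W^r_p$. The
function $\psi_q(\varphi_n)$ changes sign under translation by $\pi/n$, so it is
orthogonal to $\T_{n-1}$. Hence zero is the best approximation to $\varphi_n$ in
$L^q$, and $E_n(\varphi_n)_q=\|\varphi_n\|_q=\Lambda_r(p,q)\,n^{-r}$. \qed

\subsection{Proof of Corollary \ref{C3}}
We use the following theorem of Buslaev and Tikhomirov \cite{BT}, which is not needed
anywhere else in the paper. For $1<q\le p<\infty$ one has
$d_{2n}(\mathcal W^r_p;L^q)=\|\phi\|_q$, where $\phi$ is the solution, unique up to
translation and sign, of
\[
(-1)^r\big(\psi_p(\phi^{(r)})\big)^{(r)}=\lambda\,\psi_q(\phi),\qquad
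\lambda>0,\qquad\|\phi^{(r)}\|_p=1,
\]
that is $2\pi$-periodic and has exactly $2n$ sign changes in a period. By Lemma
\ref{L5}, $\varphi_n$ is such a solution. Since $\T_{n-1}$ has dimension $2n-1$,
Theorem \ref{T2} gives
\[
\Lambda_r(p,q)\,n^{-r}=d_{2n}\le d_{2n-1}
\le\sup_{f\in\mathcal W^r_p}E_n(f)_q=\Lambda_r(p,q)\,n^{-r}. \qed
\]

\subsection{Proof of Theorem \ref{T4}}
Write $\Lambda=\Lambda_r(p,p)$, and recall from \eqref{sym} that
$\Lambda=\Lambda_r(p',p')$. Fix a real Schwartz function $\chi$ with $\chi(0)=1$ and
$\widehat\chi$ supported in $[-1,1]$.

\subsubsection{Proof of part {\rm(i)}}
The functions $\mathrm{Re}(e^{i\theta}f)$ have the same spectral gap as $f$. The mean
of $|\mathrm{Re}(e^{i\theta}z)|^p$ over $\theta$ is a fixed multiple of $|z|^p$. So
we may assume that $f$ is real. Mollify $f$ and multiply the result by
$\chi(\eps x)$. This approximates $f$ in $W^{r,p}(\R)$ by real Schwartz functions
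whose Fourier transforms vanish on $(-\delta+\eps,\delta-\eps)$. Since $\eps$ is
arbitrary, it suffices to treat a real Schwartz function $f$.

Let $T=2\pi n/\delta$ and $f_T(x)=\sum_{k\in\Z}f(x+kT)$. By Poisson summation,
$f_T(nx/\delta)$ is orthogonal to $\T_{n-1}$. Theorem \ref{T1} gives
\[
\int_{-T/2}^{T/2}|f_T|^p\dd x
\le\Lambda^p\,\delta^{-rp}\int_{-T/2}^{T/2}|f_T^{(r)}|^p\dd x ,
\]
and we let $n\to\infty$.

\subsubsection{Proof of part {\rm(ii)}}
Let $\mathcal B$ be the closed subspace of $L^p(\R)$ consisting of the functions with
spectrum in $[-\delta,\delta]$. Its elements are entire functions of exponential type
at most $\delta$. The distance from $f$ to $\mathcal B$ is attained. It equals
$|\int_\R fh|$ for some $h$ in the unit ball of $L^{p'}(\R)$ that annihilates
$\mathcal B$. In particular $\widehat h$ vanishes on $(-\delta,\delta)$.

Choose $K\in L^1(\R)$ such that $\widehat K$ is smooth and equals $(i\xi)^{-r}$ for
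$|\xi|\ge\delta/2$. Then $G=K*h$ lies in $W^{r,p'}(\R)$, satisfies $G^{(r)}=h$, and
has the same spectral gap as $h$. Part (i), with the exponent $p'$, gives
\[
\Big|\int_\R fh\Big|=\Big|\int_\R f^{(r)}G\Big|
\le\Lambda\,\delta^{-r}\,\|f^{(r)}\|_{L^p(\R)} .
\]

\subsubsection{Optimality}
Let $\varphi$ be the function of Theorem \ref{T1} with $q=p$, and put
\[
f_\eps(x)=\chi(\eps x)\,\varphi\big((\delta+2\eps)x\big).
\]
Its spectrum does not meet $(-\delta-\eps,\delta+\eps)$. Averaging the periodic
factor we find, as $\eps\to0$,
\[
\eps\,\|f_\eps\|_{L^p(\R)}^p\to\Lambda^p\,\|\chi\|_{L^p(\R)}^p,\qquad
\eps\,\|f_\eps^{(r)}\|_{L^p(\R)}^p\to\delta^{rp}\,\|\chi\|_{L^p(\R)}^p .
\]
So the constant in (i) is best possible.

Suppose that (ii) holds with a constant $C$ in place of $\Lambda\delta^{-r}$. Let
$G_\eps$ be the analogue of $f_\eps$ for the exponent $p'$. Then $G_\eps^{(r)}$
annihilates $\mathcal B$. For $f\in W^{r,p}(\R)$ and the corresponding
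$F\in\mathcal B$ we get
\[
\Big|\int_\R f^{(r)}G_\eps\Big|=\Big|\int_\R(f-F)\,G_\eps^{(r)}\Big|
\le C\,\|f^{(r)}\|_{L^p(\R)}\,\|G_\eps^{(r)}\|_{L^{p'}(\R)} .
\]
The functions $f^{(r)}$ are dense in $L^p(\R)$, since $L^{p'}(\R)$ contains no
nonzero polynomial. Hence
$\|G_\eps\|_{L^{p'}(\R)}\le C\,\|G_\eps^{(r)}\|_{L^{p'}(\R)}$. Letting $\eps\to0$
gives $C\ge\Lambda\delta^{-r}$. \qed

\end{document}
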